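\documentclass[preprint,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hs}{\hat{\star}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Self-Duality on $S^6$ and the Absence of $\mathbb{R}^7$ Multi-Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the far field of every smooth, non-trivial solution of the
$SO(7)$ Bogomol'nyi equation $F\wedge F=i\mu*\{D\phi,F\}$ on $\mathbb{R}^7$
with inverse-square fall-off. No symmetry is assumed. The gauge field always
tends, exponentially fast, to the self-dual spin connection of the round
six-sphere. In particular, only the generators of
$\pi_6(SO(7)/SO(6))=\mathbb{Z}$ are carried by solutions: there are no
multi-monopoles.
\end{abstract}

\maketitle

This note concerns the passage from monopoles on $\mathbb{R}^7$ to self-dual
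gauge fields on $S^6$. Kihara and \'O Colg\'ain \cite{KO} observed that the far
field of the spherically symmetric monopole approximately solves the
six-dimensional self-duality equation, and that a singular configuration solves
it exactly. We prove that \emph{every} monopole agrees with that singular
configuration, up to a shift of the Higgs field and exponentially small terms.
Its charge is therefore $\pm1$. The equations and their symmetric solutions come
from \cite{T80,BB,KN,RT,K09}, and are reviewed in \cite{T10}.

In three dimensions there are BPS monopoles of every charge \cite{JT}. In seven
dimensions the construction of multi-monopoles was proposed in \cite{RT}. On the
other hand the equation is overdetermined \cite{TC}, and on this ground it has
been stated that only the one-monopole solves it \cite{Tak}. We know of no
earlier proof. Counting equations cannot supply one, since the parent equation
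in eight dimensions is also overdetermined and has solutions of every charge
\cite{STY}.

We use double forms \cite{Ku}. For an oriented Euclidean vector bundle $V$, a
form of type $(j,l)$ is a $j$-form with values in $\Lambda^lV$. Products are
wedge products in each factor separately, so types $(j,l)$ and $(j',l')$ commute
up to the sign $(-1)^{jj'+ll'}$. The curvature $F=\frac12F^{ab}e_a\wedge e_b$ has
type $(2,2)$. We write $\star$ for the Hodge operator on both factors when both
have dimension six, and $\star_7$ when both have dimension seven. Forms of top
type are identified with numbers. The gauge coupling is set to one.

In six dimensions the self-duality equation for $\mathsf F=\frac14F^{ab}\gamma_{ab}$
is $\mathsf F\wedge\mathsf F=\pm i\lambda\gamma_7*\mathsf F$. It amounts to
$F^{ab}\wedge F^{ab}=0$ together with
\begin{align}
\tfrac12F^2=\lambda\star F. \label{sd}
\end{align}
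The spin connection of the unit sphere solves it with $\lambda=3$ \cite{KN}.

In seven dimensions $V$ has rank seven and $\phi$ is a section of $V$. The
equation of \cite{KO} is
$\mathsf F\wedge\mathsf F=i\mu*\{D\phi^a\gamma_a,\mathsf F\}$, with $\mu\neq0$
real. It amounts to $F^{ab}\wedge F^{ab}=0$ together with
$\frac12F^2=\pm2\mu\star_7(F\,D\phi)$. We shall not need the first condition.
Absorbing $\pm2\mu$ into $\phi$, we are left with
\begin{align}
\tfrac12F^2=\star_7(F\,D\phi). \label{bog}
\end{align}
By a \emph{monopole} we mean a smooth solution of Eq.~(\ref{bog}) on
$\mathbb{R}^7$, with $F\,D\phi\not\equiv0$, such that as $r=|x|\to\infty$
\begin{align}
|\phi|\to m>0,\qquad |D^jF|+|D^{j+1}\phi|=O(r^{-2-j})\quad(j\ge0). \label{bc}
\end{align}
Here $D^j$ is the full $j$th covariant derivative. The charge $Q$ is the degree
of $\phi/|\phi|$ on a large sphere, where the bundle $\phi^\perp$ has Euler
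number $2Q$. Stokes' theorem and the Chern--Gauss--Bonnet formula give the energy
\begin{align}
\int_{r\le t}|F\,D\phi|^2=\frac12\int_{r=t}F^3\phi\ \longrightarrow\ 48\pi^3mQ
\qquad(t\to\infty). \label{en}
\end{align}
Hence $Q\ge1$ in this normalization.

The known example is the hedgehog, $\mathsf A=\frac12(1-K)\,e\,de$ and
$\phi=u\,x/r$, with $e=x^a\gamma_a/r$. For it Eq.~(\ref{bog}) becomes $K'=-uK$
and $r^2((1-K^2)u)'=3(1-K^2)^2$, and existence was proved by Yang \cite{Y}.
Setting $K=0$ gives the singular configuration of \cite{KO}, shifted by $m$:
\begin{align}
\mathsf A=\tfrac12\,e\,de,\qquad \phi=\Big(m-\frac3r\Big)\frac xr. \label{sing}
\end{align}
Its gauge field is the spin connection of $S^6$, pulled back along the rays.

\medskip
{\bf Theorem.} \emph{Every monopole has $Q=1$. After a translation, and a gauge
transformation outside a ball, it differs from (\ref{sing}) by
$O(e^{-\delta r})$ for some $\delta>0$.}
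\medskip

The idea of the proof is the following. The massless fields tend to some
solution of Eq.~(\ref{sd}). The massive vector field cannot vanish near
infinity, and its square acts as a source for the massless fields. This source
can be balanced only if the solution of Eq.~(\ref{sd}) is the round one. Below,
$C$ and $\delta$ are positive constants that may change from line to line.

We begin with the algebra of Eq.~(\ref{sd}) at one point. A form $w$ of type
$(1,1)$ is a $6\times6$ matrix, and $L_w$ denotes multiplication by it. A matrix
$N$ acts as a derivation on the space indices, written $N\cdot{}$, or on the
gauge indices, written $N\circ{}$. The anticommutation relations of exterior and
interior products give
\begin{align}
L_v^*L_w=\langle v,w\rangle-(wv^t)\cdot{}-(w^tv)\circ{}+L_wL_v^*. \label{comm}
\end{align}
Also $L_v^*=\star L_v\star$ on forms of type $(j,j)$. By Eq.~(\ref{comm}), if $w$
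is an isometry then $L_w$ is injective on type $(j,l)$ whenever $j+l<6$.

Let $F\ne0$ satisfy Eq.~(\ref{sd}) with $\lambda>0$. Each derivation multiplies
the top form $F^3$ by $\tr N$, and so
\begin{align}
\langle N\cdot F,F\rangle=\langle N\circ F,F\rangle=\tfrac13|F|^2\tr N. \label{iso}
\end{align}
Define a symmetric operator on type $(1,1)$ by $Mv=L_v^*F$, that is,
$\langle Mv,v'\rangle=\langle F,vv'\rangle$. Then $\tr M^2=4|F|^2$. For $v$ of
type $(1,1)$ and $\xi$ of type $(0,1)$, Eqs.~(\ref{comm}) and (\ref{iso}) give
\begin{align}
|Fv|^2=\tfrac13|F|^2|v|^2+|Mv|^2,\qquad |F\xi|^2=\tfrac23|F|^2|\xi|^2. \label{inj}
\end{align}
Since $\langle Fv,\star(Fv)\rangle=F^2v^2=2\lambda\langle Mv,v\rangle$, it
follows that
\begin{align}
\tfrac12|Fv\mp\star(Fv)|^2
=\big\langle(M^2\mp2\lambda M+\tfrac13|F|^2)v,v\big\rangle. \label{gap}
\end{align}
We call $F$ \emph{round} if it is a multiple of $w^2$ for an isometry $w$.

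\medskip
{\bf Lemma 1.} \emph{$F$ is round if and only if $|F|^2=\frac53\lambda^2$.}

If $F=\frac s2w^2$, then $|F|^2=15s^2$ and $\lambda=3|s|$. Conversely, scale so
that $\lambda=3$ and $|F|^2=15$. By Eq.~(\ref{gap}), each eigenvalue of $M$ has
modulus at most $1$ or at least $5$. As $\tr M^2=60>36$, some unit eigenvector
$v$ has $5\le|\langle F,v^2\rangle|\le\sqrt{15}\,|v^2|$. In terms of its singular
values, $|v^2|^2=2(1-\sum v_a^4)\le\frac53$. So equality holds throughout: the
$v_a$ are equal and $F$ is proportional to $v^2$. \hfill$\square$

\medskip
{\bf Lemma 2.} \emph{Suppose that some $w\ne0$ of type $(1,1)$ satisfies
$\star(Fw)=Fw$ and $Fw^2=\beta\star F$ with $\beta$ real. Then $F$ is round.}

The two hypotheses give $L_w^*L_wF=\beta F$, so $\beta|F|^2=|Fw|^2>0$. Put
$w'=Mw$. Applying $N\cdot{}$ to the top form $F^2w^2=\beta|F|^2$ yields
\[
\beta|F|^2\tr N=2\beta\langle N\cdot F,F\rangle+4\lambda\langle w',Nw\rangle .
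\]
By Eq.~(\ref{iso}), $w'w^t$ is the scalar $\sigma=\beta|F|^2/(12\lambda)>0$. In
suitable orthonormal bases, therefore, $w={\rm diag}(w_a)$ and
$w'={\rm diag}(\sigma/w_a)$.

By Eq.~(\ref{gap}), the solutions of $\star(Fv)=Fv$ form the kernel of
$M^2-2\lambda M+\frac13|F|^2$. Hence $\star(Fw')=Fw'$ and
$Mw'=2\lambda w'-\frac13|F|^2w$. Thus $L_{w'}^*L_wF$ and $L_w^*L_{w'}F$ both
equal $\star(Fww')$. By Eq.~(\ref{comm}) they equal $2\sigma F+w\,Mw'$ and
$2\sigma F+w'^2$ respectively. Comparing the two,
\[
(w'-\lambda w)^2=b\,w^2,\qquad b=\lambda^2-\tfrac13|F|^2 .
\]
The six numbers $\sigma/w_a^2-\lambda$ thus have all pairwise products equal to
$b$. If $b\ne0$ they are equal. If $b=0$, then $(M-\lambda)^2w=0$, so
$w'=\lambda w$ and they are again equal. We may therefore scale $w$ to be an
isometry. Equation (\ref{comm}) now turns $L_w^*L_wF=\beta F$ into
$(\beta-2)F=\sigma w^2$. \hfill$\square$

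\medskip
{\bf Lemma 3.} \emph{Let a non-flat $SO(6)$ connection on the unit sphere $S^6$
satisfy Eq.~(\ref{sd}) with constant $\lambda>0$. Then:
(a) $|F|$ is constant;
(b) at every point, $N\cdot F\ne0$ for every symmetric $N\ne0$;
(c) if $F$ is round at one point, the connection is the spin connection,
$\lambda=3$, and the Euler number is $2$.}

Equation (\ref{sd}) and the Bianchi identity imply the Yang--Mills equation. So
$T_{ab}-\frac12|F|^2\delta_{ab}$ is divergence free, where
$T_{ab}=\sum_c\langle F_{ac},F_{bc}\rangle$. By Eq.~(\ref{iso}),
$T_{ab}=\frac13|F|^2\delta_{ab}$. This proves (a) and shows that $T$ is parallel.
The Weitzenb\"ock formula on $S^6$ \cite{BL} then gives, for each fixed $a$,
\[
0=\tfrac12\Delta T_{aa}=\sum_b|\nabla F_{ab}|^2+8T_{aa}
\pm2\sum_{b,c}\langle F_{ab},[F_{ac},F_{cb}]\rangle .
\]
Hence there are $b,c$ for which $F_{ab}$, $F_{bc}$ and $F_{ca}$ are all non-zero.
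If $N\cdot F=0$, then $(N_a+N_b)F_{ab}=0$ in an eigenbasis of $N$, so
$N_a=-N_b=N_c=-N_a$. This proves (b).

In case (c), Lemma 1 and (a) make $F$ round everywhere. The isometry $w$ is
determined up to sign and $S^6$ is simply connected, so
$F=\pm\frac\lambda6w^2$ for a smooth bundle isometry $w$. The Bianchi identity
says $w\,dw=0$, and $L_w$ is injective on type $(2,1)$. The connection is
therefore torsion free. Hence $F=\frac12w^2$, and Eq.~(\ref{sd}) gives
$\lambda=3\det w$. \hfill$\square$
\medskip

Returning to seven dimensions, we separate massive from massless fields. Where
$u=|\phi|>0$, put $n=\phi/u$ and $E=n^\perp$, and let $\nabla$ be the induced
connection on $E$. From now on $d$ is the exterior derivative of $\nabla$, and
$\hs$ is the Hodge operator of $\mathbb{R}^7$ combined with that of $E$. Set
\[
W=Dn,\quad H=dW,\quad \cF=F_\nabla-\tfrac12W^2,\quad P=\tfrac12\cF^2,\quad B=uHW .
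\]
Then $F=\cF+Hn$ and $D\phi=du\,n+uW$. Equation (\ref{bog}) and the Bianchi
identity give
\begin{align}
\cF H=u\,\hs(\cF W),\qquad P=\hs(\cF\,du-B),\qquad d\cF=-HW. \label{split}
\end{align}

The second of these constrains the level sets of $u$. Where $p=|du|>0$, let
$\nu=du/p$ and split forms as $X=X_T+\nu\wedge X_\nu$. A dot denotes the
tangential part of $\nabla_\nu$, and the subscript $T$ on an operator means that
it acts along the level sets. Let $k=h+k_0$ be their second fundamental form,
with $h$ scalar and $k_0$ traceless. Put
\[
a=\nabla_\nu\nu=d_T\log p,\qquad q=\dot p/p+2h,\qquad S=k_0+\tfrac12q .
\]
Note that $\dv(p^2du)=3p^3q$. By Eq.~(\ref{split}),
\begin{align}
\Gamma:=\star P_T=p\cF_T-B_\nu,\qquad P_\nu=\cF_T\cF_\nu=\star B_T. \label{tn}
\end{align}
The normal component of $dP=-\cF HW$, together with $d\nu=\nu\wedge a$, gives
\begin{align}
R:=\dot P_T+k\cdot P_T=d_TP_\nu-a\wedge P_\nu-(\cF B)_\nu/u. \label{R}
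\end{align}
Squaring $p\cF_T=\Gamma+B_\nu$ gives
\begin{align}
Y:=p^2P_T-\tfrac12\Gamma^2=\Gamma B_\nu+\tfrac12B_\nu^2. \label{Y}
\end{align}
We differentiate the definition of $Y$ along $\nu$. Since
$\star(k\cdot X)=(6h-k\cdot{})\star X$, we have
$\dot\Gamma=\star R-6h\Gamma+k\cdot\Gamma$, and the result is the exact identity
\begin{align}
2p^2\star(S\cdot\Gamma)=\dot Y+12hY-k\cdot Y+\Gamma\star R-p^2R. \label{key}
\end{align}
The right side vanishes where $W\equiv0$. There $\cF_T$ solves Eq.~(\ref{sd})
with $\lambda=p$, and pairing $S\cdot\Gamma=0$ with $\cF_T$ gives, by
Eq.~(\ref{iso}),
\begin{align}
\dv(|du|^2du)=0\qquad\text{if }W\equiv0\text{ and }\cF\,du\ne0. \label{4h}
\end{align}
We also need three identities valid for the level sets of any function on flat
space:
\begin{align}
\dv_Tk_0=5\,d_Th,\quad \dot k+k^2=\nabla_Ta-a\otimes a,\quad
\dot a=(h-q-k_0)a+d_T(q-2h). \label{geo}
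\end{align}
The first two are the Codazzi and Riccati equations. The third holds because
$d_T$ commutes with the flow of $\nu/p$, along which $p$ changes at the rate
$q-2h$.

We can now find the field at infinity. By (\ref{bc}), $u-m=O(r^{-1})$, both $W$
and $F_\nabla$ are $O(r^{-2})$, and $B=O(r^{-5})$. Each derivative gains a factor
$1/r$. Rescale $x$ by any sequence of factors $t\to\infty$. Connections whose
curvature is bounded with all derivatives subconverge smoothly modulo gauge
\cite{U}. So a subsequence of the rescaled pairs $(\nabla,t(u-m))$ converges on
$\mathbb{R}^7\setminus0$. The limit has curvature $\bar F$ and a function $v$
with $\frac12\bar F^2=\hs(\bar F\,dv)$.

The form $\bar F\,dv$ is closed and coclosed, and it is not identically zero
because $Q\ne0$. We use Aronszajn's theorem \cite{Ar}: on a connected domain, a
solution of $|\Delta X|\le C(|X|+|\nabla X|)$ that vanishes on an open subset
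vanishes identically. Thus $\bar F\,dv\neq0$ on a dense set. The derivation of
Eq.~(\ref{4h}) applies to the limit, so $\dv(|dv|^2dv)=0$ there, and by
continuity everywhere.

It follows that $v=-\kappa/r$ for a constant $\kappa$. This is a known property
of the $4$-Laplacian \cite{KV}, and under our bounds the proof is short. Let
$\kappa'$ be either the supremum or the infimum of $-rv$. Some limit of the
rescalings $tv(tx)$ touches $-\kappa'/r$ from one side. It must coincide with
$-\kappa'/r$, by Hopf's maximum principle if $\kappa'\ne0$ and by Harnack's
inequality \cite{Se} if $\kappa'=0$. The flux of $|dv|^2dv$ is invariant under
rescaling, so it equals $\kappa'^3\,{\rm vol}(S^6)$. The supremum and infimum
therefore agree.

Every limit thus restricts on the unit sphere to an exact solution of
Eq.~(\ref{sd}) with $\lambda=\kappa$. Integrating $\bar F^3$ and using
Lemma 3(a), we get
\begin{align}
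\kappa>0,\qquad |\bar F_T|^2=45\,Q/\kappa. \label{norm}
\end{align}
Since this applies to every sequence of scales, for large $r$ we have
$p\ge\delta r^{-2}$, $\nu=dr+o(1)$ and $rh=1+o(1)$. Likewise Eq.~(\ref{inj}) and
Lemma 3(b) give, for $X$ of type $(1,1)$ on $\mathbb{R}^7$ and $N$ symmetric and
tangential,
\begin{align}
|\cF X|\ge\delta r^{-2}|X|,\qquad |N\cdot\Gamma|\ge\delta r^{-4}|N|. \label{low}
\end{align}
The two maps have left inverses of size $r^2$ and $r^4$, whose derivatives again
gain factors of $1/r$.

Next we show that the approach to infinity is exponential. Put $\Xi=\cF W$, so
that $W$ is recovered from $\Xi$ by (\ref{low}). Since $H^2=0$,
Eq.~(\ref{split}) gives
\[
d\Xi=u\,\hs\Xi-HW^2,\qquad d(u\,\hs\Xi)=\cF\,d^2W ,
\]
where $d^2W$ is $F_\nabla$ acting on $W$. The Hodge operator of $E$ squares to
$-1$ on $\Lambda^3E$. With $\Delta=-\nabla^*\nabla$ we therefore obtain
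\begin{align}
\Delta\Xi=m^2\Xi+C_1\nabla\Xi+C_0\Xi, \label{mass}
\end{align}
where $C_0$, $C_1$ and all their derivatives are $O(1/r)$. In particular
$\Delta|\Xi|^2\ge m^2|\Xi|^2$ for $r\ge r_0$. Let $\epsilon(t)$ be the maximum of
$|\Xi|$ on the sphere $r=t$. Comparison of $|\Xi|^2$ with $e^{-mr}$ gives
\begin{align}
\epsilon(r)\le\epsilon(t)\,e^{-m(r-t)/2}\qquad(r\ge t\ge r_0). \label{up}
\end{align}
Interior elliptic estimates bound every derivative of $\Xi$ by
$C\epsilon(r-1)$. Equations (\ref{tn})--(\ref{key}) and (\ref{low}) then yield
\begin{align}
|\nabla^jS|\le C_j\,r^8\,\epsilon(r-1)^2. \label{S}
\end{align}
For large $r$ the matrix $h-q-k_0$ is thus positive, and $a\to0$ at infinity.
Integrating the third of Eqs.~(\ref{geo}) along the outgoing flow line of $\nu$,
and using the first, we find
\begin{align}
|a(x)|\le\int_x^\infty\big|d_Tq-\tfrac25\dv_Tk_0\big|\,ds. \label{a}
\end{align}

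So $k_0$, $q$, $d_Th$ and $a$ are $O(e^{-\delta r})$. By interpolation the same
holds for $\nabla a$, and by the Riccati equation for $\dot h+h^2$. Consider
$Z=x-\nu/h$. For tangential vectors $X$,
\[
dZ(X)=-k_0X/h+\nu\,X(h)/h^2,\qquad dZ(\nu)=-a/h+\nu\,(\dot h+h^2)/h^2 .
\]
Hence $Z$ converges exponentially to a point, which we take as the origin; the
estimates above hold for any choice of origin. Then $\nu-dr$, $h-1/r$ and
$d\log(r^2p)$ are exponentially small, and
\begin{align}
u=m-\kappa/r+O(e^{-\delta r}). \label{u}
\end{align}
In particular $\kappa$ is the same for all limits. If $W$ vanishes outside a
ball, then all these error terms vanish for large $r$.

That last case cannot occur. Suppose it does, and let $r_*$ be the least
$t\ge\kappa/m$ such that $W=0$ and $u=m-\kappa/r$ for $r>t$. Each sphere of
radius $r>r_*$ carries a solution of Eq.~(\ref{sd}) with Euler number $2Q$, so
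$|\cF_T|^2=45Q/(\kappa r^4)$ there. If $r_*>\kappa/m$, then near the sphere
$r=r_*$ we have $u>0$ and $p>0$, and multiplication by $\cF$ is injective on type
$(1,1)$. So $\Xi$ obeys an equation of the form (\ref{mass}) there, and
Aronszajn's theorem gives $W=0$. By Eq.~(\ref{4h}), $u$ then solves an analytic
elliptic equation, so it is analytic and equals $m-\kappa/r$ near this sphere.
This contradicts the choice of $r_*$. Hence $r_*=\kappa/m$, and $\phi$ vanishes
on the sphere $r=r_*$. By Eq.~(\ref{en}), $F\,D\phi=0$ inside it. But just outside
it $|F\,D\phi|=p|\cF_T|$ is bounded away from zero, which contradicts continuity.

Nor can the massive field decay faster than its mass dictates. We claim that
\begin{align}
\epsilon(r)\,e^{\tau r}\ \text{ is unbounded for every }\tau>m. \label{lb}
\end{align}
To see this we adapt the method of Kato \cite{Ka}; see also \cite{FH}. Fix
$\tau>m$ and $\gamma=(\tau^2-m^2)/(4\tau)$. Let $\varphi(r)$ be any weight with
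$\varphi'\ge\tau$ and $|r\varphi''|\le\gamma$, and put $f=e^\varphi\Xi$. We use
Cartesian components, and write $f'=\nabla_rf$. Let $\nabla_S$ be the angular
derivative and $\|\cdot\|$ the $L^2$ norm on the unit sphere. Equation
(\ref{mass}) becomes
\[
f''-2\varphi'f'+(\varphi'^2-m^2)f+r^{-2}\Delta_Sf
=O(r^{-1})\big(|f'|+r^{-1}|\nabla_Sf|+\varphi'|f|\big).
\]
Set $I=\|f'\|^2+(\varphi'^2-m^2)\|f\|^2-r^{-2}\|\nabla_Sf\|^2$. Since
$[\nabla_r,\nabla_S]=O(1/r)$,
\begin{align*}
(rI)'\ge{}&4r\varphi'\|f'\|^2+(\varphi'^2-m^2+2r\varphi'\varphi'')\|f\|^2
+r^{-2}\|\nabla_Sf\|^2\\
&-C\|f'\|\big(\|f'\|+r^{-1}\|\nabla_Sf\|+\varphi'\|f\|\big)
-Cr^{-2}\|f\|\,\|\nabla_Sf\| .
\end{align*}
The coefficient of $\|f\|^2$ in the first line is at least
$\frac12(1-m^2/\tau^2)\varphi'^2$. So $(rI)'\ge0$ beyond a radius that depends on
$\tau$ but not on $\varphi$. Choose a larger radius $r_1$ with
$\epsilon(r_1)\neq0$, and take $\varphi'=\max\{\tau,\tau_1-\gamma\log(r/r_1)\}$
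with $\tau_1$ so large that $I(r_1)>0$. Then $I\ge\delta/r$ for $r\ge r_1$, while
$\varphi=\tau r+O(1)$. By the elliptic estimates,
$\epsilon(r-1)\ge\delta r^{-1/2}e^{-\tau r}$. As $\tau>m$ was arbitrary,
(\ref{lb}) follows.

We come to the decisive step. By (\ref{lb}) there are $\tau_j\downarrow m$ and
$r_j\to\infty$ such that
\begin{align}
\epsilon(r)\le\epsilon(r_j)\,e^{\tau_j(r_j-r)}\qquad(r_0\le r\le r_j). \label{rec}
\end{align}
Choose $x_j$ on the sphere $r=r_j$ where $|\Xi|=\epsilon(r_j)$. Take coordinates
$y$ centred at $x_j$, with the $y^7$ axis pointing outward, and trivialize $E$ by
parallel transport from $x_j$. Pass to a subsequence along which the rescalings
by $r_j$ converge, as do the directions $x_j/r_j$. On bounded sets of $y$, the
connection becomes trivial, $\nu\to dy^7$, and $r_j^2\cF$ tends to a constant
form. The tangential part $F_0$ of this form is the value of $\bar F_T$ at one
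point of $S^6$.

By (\ref{mass}), (\ref{up}) and (\ref{rec}), a further subsequence of
$\Xi/\epsilon(r_j)$ converges, with all derivatives on bounded sets, to a
non-zero solution of $\Delta\Xi_*=m^2\Xi_*$ on $\mathbb{R}^7$. It satisfies
$|\Xi_*|\le e^{-my^7}$ for $y^7\le0$ and is bounded for $y^7\ge0$. The maximum
principle extends the first bound to $y^7\ge0$. Thus $e^{my^7}\Xi_*$ is a bounded
solution of $(\Delta-2m\partial_7)X=0$. Its Fourier transform is supported at the
origin, so it is a constant $\Xi_0\ne0$. With $\eta_j=r_j^2\epsilon(r_j)$, we
conclude from (\ref{low}) that
\[
W/\eta_j\to e^{-my^7}W_0,\qquad H/\eta_j\to-m\,e^{-my^7}dy^7\wedge W_0
\]
for a constant $W_0$. Let $w$ be its tangential part. The first of
Eqs.~(\ref{split}) becomes $-dy^7\wedge\Xi_0=\hs\Xi_0$. This says that $\Xi_0$ is
tangential, so that $\Xi_0=F_0w$, and that
\begin{align}
\star(F_0w)=F_0w,\qquad w\ne0. \label{h1}
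\end{align}

Moreover $B_T/\eta_j^2\to0$ and $B_\nu/\eta_j^2\to-m^2e^{-2my^7}w^2$, with all
derivatives. By Eq.~(\ref{R}), $R/\eta_j^2\to0$. Divide Eq.~(\ref{key}) by
$2p^2\eta_j^2$, and use $r_j^2p\to\kappa$ and $r_j^4\Gamma\to\kappa F_0$. Only
$\dot Y$ survives on the right. With $\Lambda_j=r_j^4\eta_j^2$, and by
(\ref{low}), we get
\begin{align}
S/\Lambda_j\to e^{-2my^7}S_0,\qquad \kappa^2\star(S_0\cdot F_0)=m^3F_0w^2, \label{h2}
\end{align}
where $S_0$ is a constant symmetric matrix.

The flatness of $\mathbb{R}^7$ forces $S_0$ to be a scalar. Indeed, divide the
integrand of (\ref{a}) by $\Lambda_j$. It consists of tangential derivatives of
$S/\Lambda_j$, so it tends to zero on bounded sets of $y$. By (\ref{up}),
(\ref{S}) and (\ref{rec}), it is bounded by $Ce^{-\delta s}$ along flow lines
that start in a bounded set. Hence $a/\Lambda_j\to0$ uniformly on bounded sets.
Now divide the traceless part of the Riccati equation by $\Lambda_j$. The right
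side tends to zero as a distribution. The left side tends to $-2m\,e^{-2my^7}$
times the traceless part of $S_0$, which must therefore vanish.

Thus $F_0w^2$ is a multiple of $\star F_0$. Together with (\ref{h1}), this is the
hypothesis of Lemma~2, so $F_0$ is round. Lemma 3(c) now gives $\kappa=3$ and
$Q=1$.

It remains to show that the connection converges exponentially. By
Eq.~(\ref{norm}), every limit has $|\bar F_T|^2=15$, so by Lemmas 1 and 3 every
limit is the spin connection. For an isometry $w$, multiplication by $w^2$ is
injective on type $(1,2)$. Equation (\ref{tn}) then shows that $\cF_\nu$ is
exponentially small. So are the radial components of $F_\nabla$ and, by
interpolation, their derivatives. In radial gauge $\nabla$ therefore converges
exponentially to the spin connection. With Eqs.~(\ref{up}) and (\ref{u}), this
proves the theorem. \hfill$\square$

\medskip
Undoing the rescaling of $\phi$, the degree is $\pm1$ and the Coulomb coefficient
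of $|\phi|$ is $3/(2|\mu|)$. This value was found in \cite{KO} for the singular
configuration, and it now holds for all monopoles. It also follows that no smooth
field obeying (\ref{bc}) saturates the Bogomol'nyi bound in a sector with
$|Q|\ge2$. In the other direction, any solution of Eq.~(\ref{sd}) on $S^6$, pulled
back along the rays and given $u=m-\lambda/r$, solves Eq.~(\ref{bog}) away from
the origin. Among these singular solutions, only the round one is the far field
of a monopole. The obstruction has no counterpart on $\mathbb{R}^3$, where forms
of type $(2,2)$ on the sphere are all proportional.

We have not shown that the core of a unit-charge monopole is spherically
symmetric, and it would be interesting to know whether it must be. Our proof also
uses that $\phi$ lies in the $\mathbf 7$ of $SO(7)$, so that $|\phi|$ is the only
massless scalar. The embeddings with adjoint Higgs field discussed in \cite{KO},
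and the $so(8)$-valued Higgs fields of \cite{T10}, have further massless scalars.
Whether these allow genuinely new multi-monopoles remains open.

\begin{thebibliography}{99}
\bibitem{KO} H.~Kihara and E.~\'O Colg\'ain, arXiv:0906.4610.
\bibitem{T80} D.~H.~Tchrakian, J.\ Math.\ Phys.\ {\bf 21}, 166 (1980).
\bibitem{BB} F.~A.~Bais and P.~Batenburg, Nucl.\ Phys.\ B {\bf 269}, 363 (1986).
\bibitem{KN} H.~Kihara and M.~Nitta, Phys.\ Rev.\ D {\bf 77}, 047702 (2008)
[hep-th/0703166].
\bibitem{RT} E.~Radu and D.~H.~Tchrakian, Phys.\ Rev.\ D {\bf 71}, 125013 (2005)
[hep-th/0502025].
\bibitem{K09} H.~Kihara, Phys.\ Rev.\ D {\bf 79}, 045021 (2009) [arXiv:0810.4750].
\bibitem{T10} D.~H.~Tchrakian, arXiv:1009.3790.
\bibitem{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}
(Birkh\"auser, 1980).
\bibitem{TC} D.~H.~Tchrakian and A.~Chakrabarti, J.\ Math.\ Phys.\ {\bf 32},
2532 (1991).
\bibitem{Tak} K.~Takesue, JHEP {\bf 07}, 110 (2017) [arXiv:1706.03518].
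\bibitem{STY} J.~Spruck, D.~H.~Tchrakian and Y.~Yang, Commun.\ Math.\ Phys.\
{\bf 188}, 737 (1997).
\bibitem{Ku} R.~S.~Kulkarni, Math.\ Ann.\ {\bf 199}, 175 (1972).
\bibitem{Y} Y.~Yang, Lett.\ Math.\ Phys.\ {\bf 20}, 285 (1990).
\bibitem{BL} J.-P.~Bourguignon and H.~B.~Lawson, Commun.\ Math.\ Phys.\
{\bf 79}, 189 (1981).
\bibitem{U} K.~Uhlenbeck, Commun.\ Math.\ Phys.\ {\bf 83}, 31 (1982).
\bibitem{Ar} N.~Aronszajn, J.\ Math.\ Pures Appl.\ {\bf 36}, 235 (1957).
\bibitem{KV} S.~Kichenassamy and L.~V\'eron, Math.\ Ann.\ {\bf 275}, 599 (1986);
{\bf 277}, 352 (1987).
\bibitem{Se} J.~Serrin, Acta Math.\ {\bf 111}, 247 (1964).
\bibitem{Ka} T.~Kato, Commun.\ Pure Appl.\ Math.\ {\bf 12}, 403 (1959).
\bibitem{FH} R.~Froese, I.~Herbst, M.~Hoffmann-Ostenhof and
T.~Hoffmann-Ostenhof, Commun.\ Math.\ Phys.\ {\bf 87}, 265 (1982).
\end{thebibliography}

\end{document}
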